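# Necklace Ladders: An Insulator at Doping 1/3 for Arbitrarily Weak Repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hubbard model on the necklace ladder is an insulator at hole doping $x=1/3$ for all sufficiently small $U>0$. The ground state is a unique singlet in which every plaquette has even parity. Its spin gap and charge gap are both
$$\frac{U^2}{8\sqrt2\,\pi t}\,\ln\frac tU+O(U^2/t),$$
uniformly in the length of a long ladder. The lowest spin excitation has exactly one odd plaquette. The gap is absent in the symmetric Hartree–Fock solution and is produced by virtual hopping of pairs into the flat band. We also prove that plaquettes are even in the overdoped regime and that the two parities segregate in the underdoped regime. The proof combines a convergent fermionic expansion with ground-state inequalities that compare all parity patterns.

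## I. Introduction

The necklace ladder, also called the diamond or $AB_2$ chain, is a row of plaquettes that share corners. Sierra, Martín-Delgado, White, Scalapino and Dukelsky [1] studied it as the simplest diagonal ladder. Their DMRG and variational calculations for the $t$–$J$ model gave a singlet insulator at $x=1/3$, with all plaquettes even and a lowest magnon on one odd plaquette. They found only even plaquettes at larger doping and both parities at smaller doping. They left open whether the parities segregate.

Later numerical work supports this picture. Montenegro-Filho and Coutinho-Filho [2] found the insulator and phase separation in the Hubbard model at $U=2t$ and $U=\infty$, and then mapped the $t$–$J$ phase diagram [3]. Kobayashi *et al.* [4] also found the insulator, and stressed the role of virtual pair hopping into the flat band. An interaction-induced gap at the analogous filling of the attractive Lieb lattice is studied in [5].

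The rigorous results concern other situations. Lieb's theorem [6] applies at half filling. The exact ground states of [7,8] require extra hoppings, potentials or fluxes. Stability theorems for weakly interacting fermions [9] need a free gap that dominates the interaction. Here the free model is gapless, and the gap turns out to be much smaller than $U$. To our knowledge the $x=1/3$ insulator has not been proved for any uniform repulsive model on the necklace bonds alone, and the weak-coupling law for its gap was unknown.

We prove both, and we determine the parity structure on either side of $x=1/3$. Our theorems are for the Hubbard model at small $U$. They do not cover the $t$–$J$ couplings used in [1].

Section II defines the model and states the results. Section III treats the sector with all plaquettes even, and Section IV bounds the cost of odd plaquettes. Sections V and VI prove the theorems, and Section VII concludes. Three appendices contain the propagator bounds (A), the low-order graphs (B) and the response formula (C).

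## II. The Hubbard model on the necklace ladder

Take a ring of $N$ plaquettes. Plaquette $n$ has sites $(1,n),(2,n)$ on its minor diagonal and $(3,n-1),(3,n)$ on the principal diagonal. The Hamiltonian is
$$H=-t\sum_{n,\sigma}\big[(c^\dagger_{1n\sigma}+c^\dagger_{2n\sigma})(c_{3n\sigma}+c_{3,n-1,\sigma})+{\rm h.c.}\big]+U\sum_i n_{i\uparrow}n_{i\downarrow}.\tag{1}$$
The doping is $x=1-N_e/3N$. We set $\sqrt2\,t=1$ and write
$$L=\ln(1/U),\qquad \Lambda=U^2L/2\pi .$$
Throughout, $U>0$ is below a sufficiently small constant and $N\ge U^{-2}$. The constants in $\lesssim$, $O(\cdot)$ and $c$ are absolute.

Let $b_n,a_n=(c_{1n}\pm c_{2n})/\sqrt2$. The operators $f_{2n}=b_n$ and $f_{2n+1}=c_{3n}$ form a chain of $2N$ sites, with hopping $T=-\sum_{y,\sigma}(f^\dagger_{y\sigma}f_{y+1,\sigma}+{\rm h.c.})$. The $a_n$ form the flat band. In these variables
$$H=T+\sum_yU_y\,n_{y\uparrow}n_{y\downarrow}+\sum_nR_n,$$
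$$R_n=\tfrac U2\big[n^a_{n\uparrow}n^a_{n\downarrow}+\tfrac12n^a_nn^b_n-2\,\mathbf s_n\!\cdot\mathbf S^b_n+X_n\big].$$
Here $U_y=U/2$ for even $y$ and $U_y=U$ for odd $y$. The spins of $a_n$ and $b_n$ are $\mathbf s_n$ and $\mathbf S^b_n$. The pair hopping is $X_n=b^\dagger_{n\uparrow}b^\dagger_{n\downarrow}D_n+{\rm h.c.}$, with $D_n=a_{n\downarrow}a_{n\uparrow}$.

The plaquette parity $\epsilon_n=(-1)^{n^a_n}$ is conserved [1,7]. With $d_n=D_n^\dagger D_n$,
$$R_n=\begin{cases}\frac U2\big[d_n(1+n^b_n)+X_n\big],&\epsilon_n=+1,\\[1mm] b^\dagger_nM_nb_n,\quad M_n=\frac U4(1-2\,\mathbf s_n\!\cdot\boldsymbol\sigma)\ge0,&\epsilon_n=-1.\end{cases}\tag{2}$$
We denote the set of odd plaquettes by $\mathcal O$, and call $\mathcal O=\emptyset$ the even sector. Let $E(N_e)$ be the lowest energy with $N_e$ electrons.

**Theorem 1 (the $x=1/3$ state).**

(a) For $N_e=2N$ the ground state $\Omega$ is unique. It is a singlet, and all its plaquettes are even.

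(b) The spectral gap at $N_e=2N$, the spin gap, and the charge gap $E(2N+1)+E(2N-1)-2E(2N)$ all equal $\Lambda/4+O(U^2)$. The states attaining the first two gaps have exactly one odd plaquette.

(c) $\Omega$ minimizes $H-\mu N_e$ exactly for $\mu\in[\mu_-,\mu_+]$, where
$$\mu_-=\tfrac U4-\tfrac3{16}\Lambda+O(U^2),\qquad \mu_+=\tfrac U4+O(U^2).$$
Connected correlations in $\Omega$, including those of the pair field, decay exponentially on a length $\lesssim1/\Lambda$.

**Theorem 2 (the two doping regimes).**

(a) For every $\mu\le U/4-cU^2$, all ground states of $H-\mu N_e$ lie in the even sector. This includes every $\mu$ that produces $x>1/3$.

(b) Fix $c\sqrt U\le x<1/3$ and let $N$ be large. Every ground state at this doping with definite parities satisfies
$$\frac{|\mathcal O|}N=1-3x+O(1/L),\qquad F(r):=\frac{\#\{n:\epsilon_n\ne\epsilon_{n+r}\}}N\lesssim\frac1{\ln(1/Ur)}\quad(1\le r<1/U).$$

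The origin of the gap is simple. In the symmetric Hartree solution, the top valence state lies entirely on the bonding orbitals and is degenerate with the flat band. The pair hopping $X_n$ lowers this state by $\Lambda/4$, through a logarithm of Kondo type. The flat band receives no corresponding shift.

## III. The even sector

Put $e_b=U/4-3\Lambda/16$.

**Proposition 1.** There is a constant $c_0$ such that the following holds for $\mu=e_b+\delta$ with $c_0U^2\le\delta\le\Lambda$. In the even sector, $H-\mu N_e$ has a unique ground state $\Omega$ and a gap of at least $\delta/2$. The state $\Omega$ is a singlet with $2N$ electrons. There is also an even eigenstate with $2N-1$ electrons, $S^z=1/2$, and excitation energy at most $4\delta$.

### A. The reference model

Replace $R_n$ by $\frac U2[\frac12n^a_n(1+n^b_n)+X_n]$, which changes nothing in the even sector. Call the resulting grand-canonical Hamiltonian $K$, and let it act on the whole Fock space. We expand around
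$$K_0=T+\sum_n\big[(e_b-\mu)n_{2n}+(e_3-\mu)n_{2n+1}+e_an^a_n\big].$$
Here $e_3=U/2-\Lambda/8$, and $e_a=U/4+O(\Lambda)$ is fixed below. Let $q$ be the cell momentum measured from $\pi$, and set
$$m=\tfrac12(e_3-e_b)=\tfrac U8+O(\Lambda),\qquad E_q=\big(m^2+4\sin^2\tfrac q2\big)^{1/2}.$$
With band projections $P_\pm(q)$, the imaginary-time propagators are
$$C=\theta(\tau)P_+e^{-\tau(E_q+m-\delta)}-\theta(-\tau)P_-e^{-|\tau|(E_q-m+\delta)},\qquad C_a=\theta(\tau)e^{-e_a\tau}.$$
The value at $\tau=0$ is taken from $\tau<0$. At inverse temperature $\beta$ we use their antiperiodic sums. We let $\beta\to\infty$ at fixed $U,N$ and omit errors exponentially small in $\beta$. Grassmann integrals abbreviate the Duhamel series.

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Choose $r_*=2^jU$ of order $\sqrt U$, and let $\varrho(\tau)=\frac U2\mathbf 1_{|\tau|\le1/U}$. Decompose
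$$C=C_1+C_2+\varrho*C_3,$$
where $C_1=(1-\zeta(q/r_*))C$ and $C_3$ is $\zeta(q/U)$ times the valence part of $C$. Write $G=C_1+C_2$ and $\gamma=\delta/2$.

Each covariance has two constants. The *decay constant* $\alpha$ is its space-time $L^1$ norm with weight $e^{\gamma|\tau|}$. The *determinant constant* $\kappa$ satisfies $|\det(\langle v_i,w_j\rangle C(X_i,Y_j))_{i,j\le n}|\le\kappa^{2n}$ for all unit vectors $v_i,w_j$. Appendix A shows that they can be taken of the following orders.

| | $C_1$ | $C_a$ | $C_2$ | $C_3$ |
|---|---|---|---|---|
| $\kappa^2$ | $1$ | $1$ | $U^{1/2}$ | $U$ |
| $\alpha$ | $U^{-1/2}$ | $U^{-1}$ | $U^{-1}$ | $\delta^{-1}$ |

Up to $O(U)$, the densities per spin carried by $G$ are the averages of $\frac12(1\pm m/E_q)$. Hence on the two sublattices
$$g_b=\tfrac12+\tfrac{UL}{16\pi}+O(U),\qquad g_3=\tfrac12-\tfrac{UL}{16\pi}+O(U).$$
Choose $e_a=\frac U4(1+2g_b)-\mu$. Then $K=K_0+V_4+V_2+{\rm const}$. Here $V_4$ is the quartic interaction Wick ordered with respect to $G$ and $C_a$, and $V_2=\sum_n(\nu_bn_{2n}+\nu_3n_{2n+1})$ with
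$$\nu_b=\tfrac U2g_b-e_b=\tfrac\Lambda4+O(U^2),\qquad\nu_3=Ug_3-e_3=O(U^2).\tag{3}$$
We study $K_\lambda=K_0+\lambda V_4+\lambda^2V_2$.

### B. The first three integrations

For a kernel $v$, fix one leg and integrate $|v|e^{\gamma\ell}$ over the others, where $\ell$ is the time diameter of the legs. The supremum over the fixed leg defines $|v|$. If $v_{jk}$ is the kernel of an even action $V$ with $j$ chain legs and $k$ flat-band legs, put
$$\|V\|_{h,h'}=\sum_{j+k>0}h^jh'^k|v_{jk}|.$$
We use the standard one-step bound [10], whose proof is recalled in Appendix A.

**Lemma 1.** Integrate one species with a covariance having constants $\kappa,\alpha$, and write $-\ln\int d\mu(\xi)\,e^{-V(\psi+\xi)}=\sum_{p\ge1}W_p$, with $W_p$ of degree $p$ in $V$. Then
$$\|W_p\|\le\vartheta^{p-1}\|V\|',\qquad\vartheta=c\,\alpha\kappa^{-2}\|V\|',$$
where the prime means that the weight of the integrated species is raised by $2\kappa$.

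Let $\lambda$ be complex, with $g:=|\lambda|U\le\eta U^{3/4}$ for a small constant $\eta$. Let $h_*$ be a large constant times $U^{1/4}$, and let $h'$ be a large constant.

*Step 1: integrate $C_1$.* At weights of order one the action has norm $\lesssim g$. Thus $\vartheta\lesssim gU^{-1/2}\ll1$, and at these weights
$$\|W_2\|\lesssim g^2U^{-1/2},\qquad\sum_{p\ge3}\|W_p\|\lesssim g^3/U.\tag{4}$$
Now consider the weights $(h_*,h')$.

- In $W_1$ the quartic interaction is Wick ordered with respect to $C_2$ and $C_a$. Every vertex has at least two chain legs, and $|C_2|\lesssim\sqrt U$. Hence $\|W_1\|\lesssim g\sqrt U$.
- The terms of $W_2$ with external chain legs gain a factor $h_*^2$ and contribute $\lesssim g^2$.
- In the other terms of $W_2$, the two vertices are joined by at least two lines. These terms contribute $\lesssim g^2\|C_1\|_2^2\lesssim g^2L^2$, by (A2).

The resulting action therefore obeys
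$$\|V^{(1)}\|_{h_*,h'}\lesssim g\sqrt U+g^2L^2+g^3/U\lesssim\eta U^{5/4}.$$

*Step 2: integrate $C_a$.* Set the external flat-band fields to zero. Now $\vartheta\lesssim\eta U^{1/4}$, so the terms nonlinear in $V^{(1)}$ have norm $\lesssim\eta^2U^{3/2}$ at weight $h_*$.

The linear term is the Gaussian average of $V^{(1)}$. The average of $W_1$ contains only the chain interaction and $\lambda^2V_2$, and has norm $\lesssim\eta U^{7/4}$. By (4), the average of the rest has norm $\lesssim\eta^2U$ at weight one. Its nonconstant terms have at least two legs, so its norm at weight $h_*$ is $\lesssim\eta^2U^{3/2}$. Altogether $\|V^{(2)}\|_{h_*}\lesssim\eta U^{3/2}$.

*Step 3: integrate $C_2$.* Here $\vartheta\lesssim U^{-1}U^{-1/2}\eta U^{3/2}=\eta$. Fix $\eta$ so that $\vartheta\le1/2$. We obtain an analytic action with
$$\|V^{(3)}(\lambda)\|_{U^{1/4}}\lesssim U^{3/2}\qquad\text{for }|\lambda|\le\eta U^{-1/4}.$$

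Restrict now to $|\lambda|\le2$. By Cauchy's estimate, the Taylor remainder of order $p$ and higher has norm $\lesssim U^{3/2+p/4}$ for $p=2,4$. The first-order term is the bare quartic chain vertex. The case $p=2$ therefore gives, for the $j$-leg kernels,
$$\sum_{j\ge4}U^{j/4}|v_j|\lesssim U^2.\tag{5}$$
The case $p=4$ shows that orders four and higher contribute $O(U^2)$ to $|v_2|$. Orders two and three are computed in Appendix B. The result is
$$v_2=\lambda^2(\nu_b+\Sigma)+O(U^2).\tag{6}$$
Here $\nu_b$ is local in time, and $\Sigma(\tau)$ is a kernel on each bonding orbital with
$$\int\Sigma\,d\tau=-\tfrac\Lambda4+O(U^2),\qquad\int|\tau|\,|\Sigma|\,e^{\gamma|\tau|}d\tau\lesssim U.\tag{7}$$

### C. The last integration and the gap

To integrate $\varrho*C_3$, replace each annihilation field $\psi$ in $V^{(3)}$ by $\varrho*\psi$ and use the covariance $C_3$. This costs at most a factor $2$ per leg and replaces $v_2$ by $v_2*\varrho$.

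The logarithms in (3) and (7) cancel. Also, translating $\varrho$ by $\tau$ changes it by $\lesssim U|\tau|e^{\gamma|\tau|}$ in weighted norm. Hence
$$|v_2*\varrho|\lesssim\Big|\nu_b+\int\Sigma\Big|+U\int|\tau||\Sigma|e^{\gamma|\tau|}+U^2\lesssim U^2.$$
Together with (5), this shows that the action has norm $\lesssim U^3$ at weights of order $\sqrt U$. Thus $\vartheta\lesssim U^2/\delta$, which is at most $1/2$ if $c_0$ is large. The full expansion converges for $|\lambda|\le2$, uniformly in $N$ and $\beta$.

We deduce the gap from decay in time, as in [9]. Let $Q$ be any operator of definite fermion parity. Add $\int(J_1Q+J_2Q^\dagger)d\tau$ to the action, with sources $J_i(\tau)$ of the same parity. The sources are never integrated. By lowering their weight before each step, we make their contribution to the norms as small as needed, independently of $\beta$.

The final $J_1J_2$ kernel is the connected thermal correlation of $Q^\dagger$ and $Q$. The two agree as power series at $\lambda=0$, and therefore for $0\le\lambda\le1$ by analytic continuation. Shift $K_\lambda$ so that its ground energy is zero. Letting $\beta\to\infty$ and using Fatou's lemma gives
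$$\int_0^\infty e^{\gamma\tau}\,\big|\omega(Q^\dagger e^{-\tau K_\lambda}Q)-|\omega(Q)|^2\big|\,d\tau<\infty,$$
where $\omega$ is the normalized trace on the ground space. Take $Q=|\psi'\rangle\langle\psi|$, with $\psi$ a ground state and $\psi'\perp\psi$ an eigenstate. Convergence forces the energy of $\psi'$ to exceed $\gamma$.

The ground state is thus unique and gapped for all $\lambda\in[0,1]$. Particle number, spin and the parities are conserved along this path. They keep their values at $\lambda=0$, so the ground state is an even singlet with $2N$ electrons.

Finally, let $\phi$ be a valence mode with smallest $|q|$. Its free hole energy $\delta'$ lies in $[\delta,2\delta]$. The interacting propagator is $C-CwC$, where $w$ is the final two-leg kernel, and Lemma 1 gives $|w*\varrho|\lesssim U^2$. At zero frequency this yields
$$\langle f^\dagger_\phi K^{-1}f_\phi\rangle-\langle f_\phi K^{-1}f^\dagger_\phi\rangle=\frac1{\delta'}+O(U^2/\delta^2)\ge\frac1{4\delta},$$
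after enlarging $c_0$. Hence $f_{\phi\downarrow}\Omega$ has a component of energy at most $4\delta$. This proves Proposition 1. ∎

## IV. The cost of odd plaquettes

We compare parity sectors by interpolation. The error must be proportional to the number of odd plaquettes, and not to $N$.

Let $0\le\mu\le U/4+\Lambda$. Add to the chain Hamiltonian $T+\sum_y(U_yn_{y\uparrow}n_{y\downarrow}-\mu n_y)$ one of the following terms for each plaquette $m$:

- type (e): $\frac U2[d_m(1+n^b_m)+wX_m]-2\mu d_m$, with $0\le w\le1$;
- type (o): $u\,b^\dagger_mM_mb_m$, with $0\le u\le1$. Here $M_m$ is as in (2), or is its spin-up value $\bar M=\frac U4(1-\sigma^z)$.

**Lemma 2.** There is an even function $\chi(y)\ge0$, with $\chi(0)\lesssim1$ and
$$\bar\chi:=\sum_r\chi(2r)=L/4\pi+O(1),$$
for which the following holds. In every eigenstate of such a Hamiltonian at most $U/4$ above the ground energy,
$$\langle n_y\rangle=1+O(\sqrt U),\qquad\langle d_m\rangle\lesssim\sqrt U,\qquad|\langle D^\dagger_mb_{m\downarrow}b_{m\uparrow}\rangle|\lesssim U.\tag{8}$$
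If $M$ is a Hermitian $2\times2$ matrix of even operators on the orbital $a_n$, then
$$\langle b^\dagger_nMb_n\rangle=\Big(\frac12+\frac{U\bar\chi}4\Big)\langle{\rm tr}\,M\rangle-u\sum_{m\in({\rm o})}\chi(2m-2n)\,{\rm Re}\langle{\rm tr}\,MM_m\rangle+O(U\|M\|).\tag{9}$$

The proof is in Appendix C. It does not assume a gap.

Let $\mathcal E_\mu(\mathcal O)$ be the lowest eigenvalue of $H-\mu N_e$ in the sector $\mathcal O$.

**Proposition 2.** For $0\le\mu\le U/4+\Lambda$ and every $\mathcal O$,
$$\mathcal E_\mu(\mathcal O)\ge\mathcal E_\mu(\emptyset)+|\mathcal O|\Big(\frac U4-\mu-cU^2\Big)+\frac{U^2}8\sum_{n\in\mathcal O,\,m\notin\mathcal O}\chi(2m-2n).\tag{10}$$

*Proof.* Use type (o) on $\mathcal O$ and type (e), with $w=1$, elsewhere. Let $e(u)$ be the ground energy. Then $\mathcal E_\mu(\mathcal O)=e(1)-\mu|\mathcal O|$.

At $u=0$ the spins on $\mathcal O$ decouple. What remains is the even Hamiltonian compressed to $d_n=0$ on $\mathcal O$. Hence $e(0)\ge\mathcal E_\mu(\emptyset)$.

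The function $e$ is concave, and $e'(u)=\sum_{n\in\mathcal O}\langle b^\dagger_nM_nb_n\rangle$ almost everywhere. We have ${\rm tr}\,M_n=U/2$ and, for $m\ne n$,
$${\rm tr}\,M_nM_m=\tfrac{U^2}{16}(2+8\,\mathbf s_n\!\cdot\mathbf s_m)\le\tfrac{U^2}4.$$
The term $m=n$ in (9) is $O(U^2)$. Therefore
$$\langle b^\dagger_nM_nb_n\rangle\ge\frac U4+\frac{U^2\bar\chi}8-\frac{uU^2}4\sum_{m\in\mathcal O}\chi(2m-2n)-cU^2.$$
Summing over $n\in\mathcal O$ and integrating over $u$ gives (10). ∎

For one odd plaquette, the last term of (10) is $\Lambda/16+O(U^2)$. Two trial states show that (10) is sharp in the cases we need.

**Proposition 3.**

(a) Let $\Psi$ be an even eigenstate of $H$ and $N_e$, with $H$-eigenvalue $E_\Psi$, to which Lemma 2 applies. Then $a^\dagger_{n\uparrow}\Psi$ has mean energy $E_\Psi+U/4+\Lambda/16+O(U^2)$.

(b) For some $N_1=3N+O(\sqrt U\,N)$ we have $E(N_1)-\frac U4N_1\le\mathcal E_{U/4}(\emptyset)+cU^2N$.

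*Proof.* (a) Put $\Phi=(1-d_n)\Psi$. Then $a^\dagger_{n\uparrow}\Psi=a^\dagger_{n\uparrow}\Phi$ and $\|\Phi\|^2\ge1/2$. By (2), the unnormalized energy relative to $E_\Psi$ is
$$\langle\Phi,(H-E_\Psi)\Phi\rangle+\langle\Phi,b^\dagger_n\bar Mb_n\Phi\rangle.$$
The first term equals $-\frac U2\langle b^\dagger_{n\uparrow}b^\dagger_{n\downarrow}D_n\rangle$, which is $O(U^2)$ by (8). For the second, apply (9) with $M=\bar M(1-d_n)$. It gives $(U/4+U^2\bar\chi/8)\|\Phi\|^2+O(U^2)$.

(b) Set $\mu=U/4$ and lower $w$ from $1$ to $0$ on all plaquettes. By (8), the ground energy changes by $O(U^2N)$. At $w=0$ the type (e) terms are $\frac U2d_mn^b_m\ge0$, so the ground energy is that of the bare chain.

Now turn on $u\,b^\dagger_m\bar Mb_m$ everywhere. Since ${\rm tr}\,\bar M^2=U^2/4$, formula (9) shows that the ground energy rises by
$$N\int_0^1\Big(\frac U4+\frac{U^2\bar\chi}8-\frac{uU^2\bar\chi}4\Big)du+O(U^2N)=\frac{NU}4+O(U^2N).$$
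Take a final ground state with definite particle number, and put a spin-up electron in every $a_n$. These electrons contribute $-\mu N=-NU/4$. The total particle number follows from (8). ∎

## V. The $x=1/3$ state

We prove Theorem 1. Let $E_0$ be the energy of $\Omega$, and put $\mu_1=e_b+c_0U^2$. By Propositions 1 and 2 at $\mu_1$, every state with $N_e$ electrons in the sector $\mathcal O$ has energy at least
$$E_0+\mu_1(N_e-2N)+|\mathcal O|\big(\tfrac3{16}\Lambda-cU^2\big)+\tfrac\Lambda{16}\mathbf 1_{|\mathcal O|=1}.\tag{11}$$

*Neutral excitations.* Let $N_e=2N$.

- Even states orthogonal to $\Omega$ cost at least $\Lambda/2$, by Proposition 1 with $\delta=\Lambda$.
- States with one odd plaquette cost at least $\Lambda/4-cU^2$, by (11).
- States with more odd plaquettes cost at least $3\Lambda/8-cU^2$, by (11).

This proves (a). For the matching upper bound, let $\Psi_1$ be the one-hole state of Proposition 1 at $\mu_1$. Its energy is $E_0-e_b+O(U^2)$. By Proposition 3(a), the state $a^\dagger_{n\uparrow}\Psi_1$ has mean energy $E_0+\Lambda/4+O(U^2)$. It has $2N$ electrons and $S^z=1$. This determines both the spectral gap and the spin gap, and shows that they are attained with one odd plaquette.

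*Charged excitations.* The bound (11) and the state $\Psi_1$ give
$$E(2N-1)=E_0-e_b+O(U^2).$$
With $2N+1$ electrons, even states have energy at least $E_0+e_b+\Lambda$, by Proposition 1 with $\delta=\Lambda$. All other states have energy at least $E_0+e_b+\Lambda/4-cU^2$, by (11). The trial state $a^\dagger_{n\uparrow}\Omega$ attains this up to $O(U^2)$. Hence the charge gap is $\Lambda/4+O(U^2)$, which completes (b).

*The plateau.* Propositions 1 and 2 make $\Omega$ the unique ground state of $H-\mu N_e$ for $\mu_1\le\mu\le U/4-cU^2$. The state $\Psi_1$ lies below $\Omega$ when $\mu<e_b-cU^2$. The state of Proposition 3(b) lies below $\Omega$ when $\mu>U/4+cU^2$. This locates $\mu_\pm$.

At $\mu=U/4-\Lambda/10$ the gap on the whole Fock space is $\gtrsim\Lambda$. For a finite-range Hamiltonian with bounded terms, a unique ground state with gap $\Delta\lesssim1$ has exponentially decaying connected correlations, with length $O(1/\Delta)$ [11]. This proves (c). ∎

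## VI. The overdoped and underdoped regimes

We prove Theorem 2. For $0\le\mu\le U/4-cU^2$, part (a) follows from (10). For $\mu<0$, use $M_n\ge0$ and the compression in the proof of Proposition 2. They give $\mathcal E_\mu(\mathcal O)\ge\mathcal E_\mu(\emptyset)+|\mu||\mathcal O|$. Since the particle number is monotone in $\mu$, dopings $x>1/3$ require $\mu\le\mu_-$.

For (b), recall that the limiting ground energy per cell is convex in the density. This follows by cutting the ring into two arcs, at a cost $O(1)$. Interpolating between $\Omega$ and the state of Proposition 3(b) gives, for large $N$,
$$E(N_e)\le E_0+\tfrac U4(N_e-2N)+cU^2N.\tag{12}$$
For $|\mu-U/4|\le\Lambda/10$, Proposition 1 gives $\mathcal E_\mu(\emptyset)=E_0-2N\mu$. Comparing (10) with (12), we find
$$\frac{U^2}8\sum_{n\in\mathcal O,\,m\notin\mathcal O}\chi(2m-2n)\le\Big(\frac U4-\mu\Big)(N_e-2N-|\mathcal O|)+cU^2N.$$
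The choices $\mu=U/4\pm\Lambda/10$ give $|\mathcal O|=N_e-2N+O(N/L)$, which is the first claim. The choice $\mu=U/4$ gives
$$\sum_j\chi(2j)F(j)\lesssim1.\tag{13}$$

By Appendix C, $\chi=2\int_0^{1/U}p_\tau\,d\tau$ for certain weights $p_\tau\ge0$. Equations (C1) and (C2) imply, for $r\le\tau\le1/U$,
$$\sum_j\min\{p_\tau(2j),\,p_\tau(2j+2r)\}\ge\frac1{8\pi\tau}-\frac{cr}{\tau^2}.$$
Multiply the triangle inequality $F(r)\le F(j)+F(j+r)$ by this minimum. Sum over $j$ and integrate over $r\le\tau\le1/U$. Using (13) and $F\le1$, we obtain $F(r)\ln(1/Ur)\lesssim1$. ∎

## VII. Conclusions

The gapped even singlet at $x=1/3$ and its single-plaquette magnon, found numerically in [1,2], appear at arbitrarily weak repulsion. The common leading value of the spin and charge gaps is $\Lambda/4=U^2\ln(t/U)/(8\sqrt2\pi t)$. The plateau in chemical potential has only three quarters of that width, because odd plaquettes are cheaper in groups than alone. The same attraction makes the parities segregate in the underdoped regime.

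We have not computed the threshold on $U$, nor proved that the gap stays open up to the $t$–$J$ regime, where the holes concentrate on the principal diagonal. Theorem 2(b) gives domains that grow as $U\to0$, but it does not prove macroscopic phase separation at fixed $U$.

## Appendix A: Propagator bounds and the one-step estimate

*Determinants.* For a free covariance multiplied by a nonnegative momentum cutoff, Wick's theorem turns the determinant into a time-ordered thermal expectation. The vectors $v_i,w_j$ enter as an auxiliary flavor. Hölder's inequality for traces bounds this expectation by the product of the norms of the one-particle vectors [12]. Thus $\kappa^2$ is bounded by the fraction of momenta retained.

Convolution with $\varrho$ preserves the bound, because the determinant is linear in each row. For a sum of covariances the constants $\kappa$ add, by Laplace expansion. This gives the first row of the table.

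*Decay.* Write $G=\sum_rG_r$ over dyadic scales $U\le r\lesssim1$. For $r>U$, the term $G_r$ is a smooth shell $|q|\asymp r$. The term $G_U$ collects $C_3-\varrho*C_3$ and the conduction band near $q=0$. We claim that
$$e^{\gamma|\tau|}\sup_y|G_r(\tau,y)|\lesssim\frac r{(1+r|\tau|)^2},\qquad e^{\gamma|\tau|}\sum_y|G_r(\tau,y)|\lesssim\frac1{(1+r|\tau|)^2}.\tag{A1}$$

On a shell, the excitation energies are $\gtrsim r$ and each $q$-derivative costs $1/r$. The same holds for the conduction part of $G_U$. Two integrations by parts give (A1) for these terms. Periodizing in space does not increase the $\ell^1$ norm, and the supremum is bounded directly by the momentum sum.

For $C_3$ we have $E_q-m\asymp q^2/U$. For $\tau\neq0$, its symbol and the second time derivative of its symbol are therefore bumps of width $\min(U,\sqrt{U/|\tau|})$. Each $q$-derivative costs the inverse width. The same argument gives, for $j=0,2$,
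$$\sum_y|\partial^j_\tau C_3|+U^{-1}\sup_y|\partial^j_\tau C_3|\lesssim|\tau|^{-j}e^{-3\delta|\tau|/4}.$$
The case $j=0$ gives $\alpha\lesssim1/\delta$ for $C_3$, and gives (A1) for $C_3-\varrho*C_3$ when $|\tau|\le2/U$. For larger $|\tau|$, use the case $j=2$ and the fact that $\varrho$ is even.

Summing (A1) over the relevant scales gives the second row of the table. It also shows that the weighted $L^p$ norm of $G_r$ is $\lesssim r^{1-2/p}$. Hence, with the weight $e^{\gamma|\tau|}$ included,
$$\|G\|_2\lesssim L,\qquad\|G\|_3\lesssim1,\qquad\sup_y|G|\lesssim\frac1{1+|\tau|},\qquad\int\sup_y|G|\,d\tau\lesssim L.\tag{A2}$$
The same bounds hold for $C_1$.

*Proof of Lemma 1.* The tree formula [9,10] writes $W_p$ as $1/p!$ times a sum over trees on $p$ labelled vertices. Each tree line is a covariance. The other contractions form a determinant with entries $\langle v_i,v_j\rangle C$, averaged over unit vectors $v_i$ with a probability measure.

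Root the tree at the fixed leg. Each tree line then costs at most $2\alpha$, since the time diameter is subadditive. Each leg in the determinant costs $\kappa$. A vertex with $j$ legs of the integrated species and tree degree $d$ carries the factor
$$\frac{j!}{(j-d)!}(h+\kappa)^{j-d}\le d!\,\kappa^{-d}(h+2\kappa)^j.$$
For $p\ge2$ there are $(p-2)!/\prod_i(d_i-1)!$ trees with given degrees, and $\sum_id_i=2(p-1)$. Summing over the degrees gives the bound. For $p=1$ there are no tree lines. ∎

## Appendix B: The two-leg graphs

The Taylor coefficients of $V^{(3)}$ are connected graphs with lines $G$ and $C_a$. Wick ordering removes all lines from a vertex to itself. Each quartic vertex has zero or two flat-band legs, and $C_a$ is local in space.

*Second order.* Besides $V_2$, there are graphs with two vertices joined by three lines.

- Three chain lines give $\lesssim U^2\|G\|_3^3\lesssim U^2$.
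- Two vertices $n^an^b$ give zero, because $C_a(\tau)C_a(-\tau)=0$.
- Two pair-hopping vertices give
$$\Sigma(\tau)=-\frac{U^2}4\,\theta(\tau)\,e^{-2e_a\tau}\,\big[-G_{bb}(-\tau,0)\big].$$

The omitted part $\varrho*C_3$ is pointwise $O(U)$. Therefore
$$\int\Sigma\,d\tau=-\frac{U^2}{4N}\sum_q\frac{1+m/E_q}{2(E_q-m+\delta+2e_a)}+O(U^2)=-\frac{U^2L}{8\pi}+O(U^2).$$
The second bound in (7) follows from (A2) and $e_a\asymp U$.

*Third order.* A loop with one insertion of $V_2$ is $\lesssim U\Lambda\|G\|_2^2\lesssim U^3L^3$. Three quartic vertices allow two further topologies.

In the first, vertex 1 carries both external legs. It is joined by single lines to vertices 2 and 3, which share a triple line.

- If the single lines are $G$, the triple line has $L^1$ norm $\lesssim L$. The graph is $\lesssim U^3L\|G\|_2^2\lesssim U^3L^3$.
- If they are $C_a$, the triple line is $GGC_a$, with norm $\lesssim\int(1+|\tau|)^{-2}d\tau\lesssim1$. The graph is $\lesssim U^3\|C_a\|_2^2\lesssim U^2$.

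In the second, vertices 1 and 2 carry one external leg each and share a single line. Each is joined to vertex 3 by a double line.

- Double lines $GG$ and $GC_a$ have norm $\lesssim L^2$. If only these occur, the graph is $\lesssim U^3L^4$.
- If one double line is $C_aC_a$, the other is $GG$ and the single line is $G$. Integrate the relative position across $GG$ at cost $L^2$. Only one time integral remains, and the single line bounds it by $L$. The graph is $\lesssim U^3L^3$.

All third-order graphs are thus $O(U^2)$. Together with (3), this proves (6).

## Appendix C: Proof of Lemma 2

*The kernel.* Let $\hat t$ be the hopping matrix of $T$, with eigenvalues $-2\cos k$. Let $\Pi_\pm$ project on its positive and negative modes, assigning a zero mode at $k=\pm\pi/2$ to $\Pi_\pm$. For a site $y_0$ define
$$\varphi^\pm_\tau=e^{-\tau|\hat t|}\,\Pi_\pm\delta_{y_0},\qquad p_\tau(y-y_0)=|\varphi^+_\tau(y)|^2,\qquad\chi=2\int_0^{1/U}p_\tau\,d\tau.$$
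Sublattice symmetry gives $\varphi^-_\tau(y)=(-1)^{y-y_0}\varphi^+_\tau(y)$. Since $\varphi^+_\tau\perp\varphi^-_\tau$, the weight $p_\tau$ is divided equally between even and odd sites.

The density of states at zero energy is $1/2\pi$. For $\tau\le1/U$ it follows that $\|\varphi^\pm_\tau\|^2\lesssim(1+\tau)^{-1}$ and $p_\tau(0)\lesssim(1+\tau)^{-2}$, and
$$\sum_jp_\tau(2j)=\frac1{8\pi\tau}+O(\tau^{-2})\qquad(1\le\tau\le1/U).\tag{C1}$$
These estimates give the stated properties of $\chi$.

Also $|(-1)^re^{2ikr}-1|\lesssim r|\cos k|$. By Parseval's identity, $(-1)^r\varphi^+_\tau(\cdot+2r)-\varphi^+_\tau$ has norm $\lesssim r\tau^{-3/2}$. Cauchy–Schwarz then gives
$$\sum_y|p_\tau(y+2r)-p_\tau(y)|\lesssim r/\tau^2\qquad(1\le\tau\le1/U).\tag{C2}$$

*Annihilation operators.* Let $\Psi$ be the eigenstate. Shift the Hamiltonian to $K=T+V$ with $K\Psi=0$, so that $K\ge-U/4$. Up to a constant, $V=\sum_yV_y$, where each $V_y$ is even and has norm $\lesssim U$. It acts on site $y$ and on the flat-band orbital attached to $y$, if there is one. Define
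$$A_\sigma(\tau)=\sum_y\overline{\varphi^+_\tau(y)}\,f_{y\sigma},\qquad B_\sigma(\tau)=\sum_y\varphi^-_\tau(y)\,f^\dagger_{y\sigma}.$$
Then $f_{y_0\sigma}=A_\sigma(0)+B^\dagger_\sigma(0)$. Each of these operators $Z=A_\sigma,B_\sigma$ satisfies $[Z,T]=-\partial_\tau Z$.

The commutator $[Z,V]$ is a sum of odd operators on distinct sites. The inequality $\|Y\|^2\le\|\{Y,Y^\dagger\}\|$ therefore gives $\|[Z,V]\|\lesssim U(1+\tau)^{-1/2}$. We use the pull-through identity
$$\partial_\tau\big(e^{-\tau K}Z\Psi\big)=e^{-\tau K}[Z,V]\Psi.$$
Integrate it from $\tau$ to $1/U$, where $\|Z\|\lesssim\sqrt U$. The exponentials are bounded on this interval, so
$$\|Z(\tau)\Psi\|\lesssim\sqrt U\qquad(0\le\tau\le1/U).\tag{C3}$$

Call $f^\dagger_{y\sigma}f_{y\sigma'}-\frac12\delta_{\sigma\sigma'}$, $f_{y\downarrow}f_{y\uparrow}$ and their adjoints *normal products*. When such a product $Y$ is expanded in $A$ and $B$, every term has an annihilator on the right or a creator on the left. Hence, for any even operator $Q$ on flat-band orbitals,
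$$|\langle QY\rangle|\lesssim\|Q\|\sqrt U.\tag{C4}$$
In particular $\langle n_y\rangle=1+O(\sqrt U)$.

On a plaquette of type (e), a direct commutation gives
$$-\tfrac U4\langle d\rangle\le\langle D^\dagger[K,D]\rangle=-(U-2\mu)\langle d\rangle-\tfrac U2\langle d(n^b-1)\rangle-\tfrac{wU}2\langle D^\dagger b_\downarrow b_\uparrow\rangle.$$
Since $U-2\mu\ge U/2-2\Lambda$, the bound (C4) implies $\langle d\rangle\lesssim\sqrt U$.

*Pairs of annihilators.* Take $y_0=2n$, and let $Q$ act on $a_n$. Stationarity of $\Psi$ gives $\partial_\tau\langle QZZ'\rangle=\langle[QZZ',V]\rangle$, where
$$[QZZ',V]=[Q,V]ZZ'+Q[Z,V]Z'-Q[Z',V]Z+Q\{Z,[Z',V]\}.$$
By (C3), the first three terms have expectation $\lesssim\|Q\|U^{3/2}(1+\tau)^{-1/2}$. At $\tau=1/U$ we have $\|ZZ'\|\lesssim U$. Integration gives
$$\langle QZ(0)Z'(0)\rangle=-\int_0^{1/U}\langle Q\{Z,[Z',V]\}\rangle\,d\tau+O(U\|Q\|).\tag{C5}$$

*The response formula.* Expand $b^\dagger_nMb_n$ in $A$ and $B$. The terms $A^\dagger A$ and $B^\dagger B$ are $O(U\|M\|)$ by (C3). Thus
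$$\langle b^\dagger_nMb_n\rangle=\tfrac12\langle{\rm tr}\,M\rangle+2\,{\rm Re}\sum_{\sigma,\sigma'}\langle M_{\sigma\sigma'}B_\sigma(0)A_{\sigma'}(0)\rangle+O(U\|M\|).$$
The double commutator in (C5) is now
$$\sum_y(-1)^yp_\tau(y-2n)\,\{f^\dagger_{y\sigma},[f_{y\sigma'},V_y]\}.$$
The last bracket is the $(\sigma',\sigma)$ entry of a matrix with the following parts:

- the scalar $U_y/2-\mu$;
- the matrix $uM_m$, on a site $y=2m$ of type (o);
- the scalar $\frac U2d_m$, on a site $y=2m$ of type (e);
- $O(U)$ times a normal product.

By (C4) and $\langle d_m\rangle\lesssim\sqrt U$, the last two parts contribute $\lesssim\|M\|U^{3/2}L\lesssim U\|M\|$. The first part differs by $U/4$ between the two sublattices, and each sublattice has total weight $\bar\chi$. This proves (9).

*The pair amplitude.* Expand $D^\dagger_nb_{n\downarrow}b_{n\uparrow}$ in the same way. The terms $B^\dagger A$ are $O(U)$. It remains to bound $\langle D^\dagger_nA_\downarrow A_\uparrow\rangle$ and $\langle D_nB_\uparrow B_\downarrow\rangle$ by (C5).

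The weights in the double commutator have modulus $p_\tau(y-2n)$. At each site, the bracket is $O(U)$ times a normal product, plus $O(U)$ times $D_m$ or $D^\dagger_m$ on sites of type (e). The normal products are controlled by (C4). The expectations $\langle D^\dagger_nD_m\rangle$ are $O(\sqrt U)$, and so are $\langle D_nD^\dagger_m\rangle$ for $m\ne n$. The one remaining term, $\langle D_nD^\dagger_n\rangle\le1$, has total weight $\chi(0)\lesssim1$. The result is $\lesssim U^{3/2}L+U\lesssim U$, which completes (8). ∎
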